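# A short proof of universal total anomalous dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\alpha<1$, Hess-Childs and Rowan constructed an incompressible $L^\infty_tC^\alpha_x$ flow that dissipates every mean-zero passive scalar completely in the limit of vanishing diffusivity. We give a short, self-contained proof with a different flow. It repeats one Lipschitz stirring, rescaled, in the gaps of a Cantor set of times. The analysis consists of one energy estimate and one quadratic recursion. The same flow has accelerating dissipation enhancement, Richardson dispersion, intermittency, and anomalous regularization of any prescribed order below the Obukhov–Corrsin exponent.

## 1. Results

Let $\mathbb T^2$ be any rectangular flat torus. For $\kappa\in(0,1)$, let $\theta=\theta^\kappa$ solve
$$\partial_t\theta+V\cdot\nabla\theta=\kappa\Delta\theta,\qquad \theta(0)=\theta_0. \tag{1}$$

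**Theorem 1 (total dissipation).** *For every $\alpha\in(0,1)$ there are a divergence-free $V\in L^\infty([0,1];C^\alpha(\mathbb T^2))$ and a constant $C$ such that, for all $\kappa\in(0,1)$ and all finite measures $\theta_0$ of mean zero,*
$$\|\theta^\kappa(1)\|_{L^2}\le C\kappa^{1/4}\|\theta_0\|_{TV}.$$

**Theorem 2.** *Given also $0<s<\frac{1-\alpha}2$, the field of Theorem 1 can be chosen with the following properties. Here $c,C>0$ depend only on $\alpha$, $s$ and the torus, and $\theta_0\in L^2$ has mean zero.*

**(a) Accelerating enhancement.** *If $V$ is extended periodically in time, then $\|\theta^\kappa(t)\|_{L^2}\le e^{-c\log(1/\kappa)(t-1)}\|\theta_0\|_{L^2}$ for all $t\ge0$.*

**(b) Richardson dispersion.** *If $dX_t=V(t,X_t)\,dt+\sqrt{2\kappa}\,dW_t$ and $X_0$ is any point, then for $t\in[0,1]$,*
$$\operatorname{Var}(X_t):=\inf_{y}\mathbb E\operatorname{dist}(X_t,y)^2\ge c\big(\kappa t+t^{2/(1-\alpha)}\big).$$

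**(c) Anomalous regularization.** $\|\theta^\kappa\|_{L^2([0,1];H^s)}\le C\|\theta_0\|_{L^2}$.

**(d) Intermittency.** *If $\theta_0\ne0$, there is $t_*>0$ such that for all $t\in(0,t_*)$, $\beta\in(0,1)$ and $p>1/\beta$,*
$$\|\theta^\kappa(t)\|_{H^{\beta,p}}:=\|(-\Delta)^{\beta/2}\theta^\kappa(t)\|_{L^p}\to\infty\quad\text{as }\kappa\to0.$$
*The $L^2_tH^{\beta,p}_x$ norm also diverges. If $\theta_0$ has nonzero integral over the left half of the torus, $t_*$ can be taken independent of $\theta_0$.*

### Previous work

Deterministic examples of anomalous dissipation begin with Drivas, Elgindi, Iyer and Jeong [DEIJ]; see also [CCS, AV, EL]. Total dissipation of all data is due to Hess-Childs and Rowan. They proved Theorem 1 with the $L^1$ norm on the left, first with rate $\kappa^{(1-\alpha)^2/72}$ [HR1] and then with rate $\kappa^{(1-\alpha)^2/12}$ [HR2, Theorem 1.1]. For the second field they also proved (a)–(d), with $s=\gamma(1-\alpha)^2$ for a small absolute constant $\gamma$ [HR2, Corollary 1.2 and Theorems 1.4, 1.5, 1.7].

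Their proof starts from the quasi-self-similar mixer of Alberti, Crippa and Mazzucato [ACM]. Using stochastic characteristics, they turn it into a two-cell dissipator that tolerates arbitrary boundary data. They then tile this dissipator and track the errors through a two-parameter family of singular times. I know of no proof of total dissipation in this class other than those in [HR1, HR2].

Recent work treats Obukhov–Corrsin regularity by homogenization [BSW], Richardson dispersion for a random field [FM], and the Osgood threshold [LLT]. These papers prove anomalous dissipation, but not total dissipation. Nearly optimal anomalous regularization is known for the white-in-time Kraichnan model [GGM].

### What is new

The main contribution is the proof. It uses nothing from [ACM, HR1, HR2], and it needs no boundary value problems or stochastic characteristics. The estimates are also stronger. In particular, (c) reaches any prescribed exponent below $\frac{1-\alpha}2$, the threshold proposed in [HR2, §1.2].

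Our field differs from theirs and depends on $s$, and our constants are very large. We do not treat the separate sharpness result in [HR2, Appendix C], which concerns another field.

### The idea

Let $\Pi_n$ average over the cells of a grid of size $m^{-n}$. We build one Lipschitz flow whose rescaled transport operator $U$ satisfies $\Pi_{n+1}U\Pi_{n+1}=\Pi_n$ exactly. So to average at one scale, it suffices to average at the next finer scale, stir, and average again.

We use this rule recursively, and perform it twice at each scale. The repetition squares the inherited error, which prevents errors from accumulating. The number of recursive calls does not depend on $m$, so for large $m$ they fit in the time allowed by the $C^\alpha$ bound. The complexity of the stirring affects only constants.

Averaging from fine cells to coarse cells is the strategy of [HR1]. Pauses that let diffusion act appear there and in [CCS]. Mixing by turning rectangles comes from [D, YZ, EZ], and the energy comparison in Lemma 4 is standard (see [DEIJ]). Induction upward from the diffusive scale is in the spirit of [AV], and suppressing errors by redundancy goes back to von Neumann [vN].

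## 2. Two lemmas

We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $L^2$. When $1/\ell$ is an integer, the *$\ell$-grid* divides each side of the torus into $1/\ell$ equal parts. An *$\ell$-step function* is constant on each cell of this grid.

We use the following standard facts about the propagator $T_{a,b}$ of (1), for a bounded divergence-free drift $u$ and $0\le a\le b\le1$.

- It preserves positivity, constants and means, and it contracts $TV$ and every $L^p$.
- Its adjoint is the propagator of the drift $-u(a+b-t,x)$.
- The energy identity $\|\theta(b)\|^2+2\kappa\int_a^b\|\nabla\theta\|^2=\|\theta(a)\|^2$ holds.

For two drifts $u,v$, Duhamel's formula and the energy identity give
$$\|T^u_{a,b}-T^v_{a,b}\|\le\kappa^{-1/2}\|u-v\|_{L^\infty}. \tag{2}$$

**Lemma 3 (an exact stirring).** *For every integer $M\ge2$ there is a divergence-free $w\in L^\infty([0,1];W^{1,\infty})$, supported in a compact subset of $(0,1)^2$, whose time-one map $\Phi$ satisfies*
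$$|\Phi(q)\cap q'|=M^{-4}$$
*for all squares $q,q'$ of the $M\times M$ grid.*

*Proof.* Quarter turns of the rows and columns almost achieve this. Small vortices then remove the error.

*Quarter turns.* Let $\psi=(x^{2k}+y^{2k})^{1/k}$ for a large integer $k$. The field $\nabla^\perp\psi$ is Lipschitz and homogeneous of degree one, so its orbits $\{\psi=\text{const}\}$ have a common period. It commutes with the quarter turn of the plane, so its flow over a quarter period is that turn.

Multiply the field by a smooth function of $\psi$ that equals $1$ for $\psi\le1-2/k$ and $0$ for $\psi\ge1-1/k$. The result is divergence-free and compactly supported in $(-1,1)^2$. It performs the quarter turn outside a set whose area tends to $0$ as $k\to\infty$. An affine change of variables gives such a flow in any rectangle.

Put $N=M^2$. Let $G$ be the map obtained by running this flow in each of the $M$ rows of the grid, and let $G'$ be the analogous map for the columns. Exact turns of the rows would send the $N$ squares to $N$ horizontal strips. Exact turns of the columns would send them to $N$ vertical strips. So, for suitable enumerations $(q_i)$ and $(q'_j)$ of the squares, the sets
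$$D_i=G(q_1\cup\dots\cup q_i),\qquad D'_j=G'(q'_1\cup\dots\cup q'_j)$$
differ from $\{y<i/N\}$ and $\{x<j/N\}$ by sets of area at most $\sigma$, where $\sigma\to0$ as $k\to\infty$.

*Vortices.* Fix a smooth $\chi$ with $0\le\chi\le1$, supported in $(0,\frac1{2N})$, with $\mu:=\int\chi(r)\,r\,dr>0$. Let $\omega=(\omega_{ij})_{1\le i,j<N}$ have entries in $[-1,1]$. Define $R_\omega$ to rotate the circle of radius $r<\frac1{2N}$ about $(j/N,i/N)$ clockwise by the angle $\omega_{ij}\chi(r)$, and to fix all other points. This is the time-one map of a smooth incompressible flow in disjoint discs, and
$$\big|R_\omega\{y<i/N\}\cap\{x<j/N\}\big|=ij/N^2+\mu\,\omega_{ij}.$$
Indeed, on each circle about $(j/N,i/N)$ the intersection is an arc of angle $\pi/2+\omega_{ij}\chi(r)$. Every other disc is contained in, or disjoint from, one of the two half-planes, so its contribution does not change.

Choose $k$ so that $2\sigma\le\mu$. The continuous functions
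$$F_{ij}(\omega)=|R_\omega D_i\cap D'_j|-ij/N^2$$
satisfy $|F_{ij}(\omega)-\mu\omega_{ij}|\le\mu$. Hence $\Gamma(\omega)=\omega-F(\omega)/\mu$ maps the cube of parameters into itself. By Brouwer's theorem it has a fixed point $\omega$.

At this point $|R_\omega D_i\cap D_j'|=ij/N^2$. By area preservation, this also holds when $i$ or $j$ is $0$ or $N$. Taking differences in $i$ and $j$ gives $|R_\omega G(q_i)\cap G'(q'_j)|=N^{-2}$. Set $\Phi=(G')^{-1}R_\omega G$, and let $w$ run the three flows in succession. ∎

*Remark.* The angles can be made explicit: for large $k$, one may take $\omega=\Gamma(\Gamma(\Gamma(0)))$. To see this, note that $D_i$ coincides with $\{y<i/N\}$ on the disc indexed by $(i',j')$ unless $M\mid i'$ and $M\nmid i$. The analogous statement holds for $D_j'$. So $\Gamma_{ij}$ depends only on those $\omega_{i'j'}$ for which $(i',j')$ has more entries divisible by $M$ than $(i,j)$ has. The iteration therefore stabilizes after three steps.

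From now on we transfer $w$ to the fundamental rectangle of $\mathbb T^2$ by a diagonal linear map and extend it periodically.

**Lemma 4 (small diffusion).** *Let $u\in L^\infty([a,b];W^{1,\infty})$ be divergence-free, with $\exp\int_a^b\|\nabla u\|_{L^\infty}\le L$. Let $U_t$ denote transport by $u$, without diffusion, from time $a$ to time $t\le b$. If $f$ is an $\ell$-step function and $\theta(t)=T_{a,t}f$, then*
$$\|\theta(t)-U_tf\|^2+\kappa\int_a^t\|\nabla\theta\|^2\le A\,\frac{L\sqrt{\kappa(b-a)}}{\ell}\,\|f\|^2,$$
*where $A$ depends only on the torus.*

*Proof.* Translating along one axis at a time shows that $\|f(\cdot+h)-f\|^2\le A(|h|/\ell)\|f\|^2$. So the mollification $f_\lambda$ of $f$ at any scale $\lambda>0$ satisfies
$$\|f-f_\lambda\|^2+\lambda^2\|\nabla f_\lambda\|^2\le A(\lambda/\ell)\|f\|^2. \tag{3}$$
Let $\rho(t)=U_tf_\lambda$. Then $\|\nabla\rho\|\le L\|\nabla f_\lambda\|$ and $\|\rho-U_tf\|=\|f_\lambda-f\|$. Moreover,
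$$\frac d{dt}\|\theta-\rho\|^2=-2\kappa\langle\nabla\theta,\nabla\theta-\nabla\rho\rangle\le-\kappa\|\nabla\theta\|^2+\kappa\|\nabla\rho\|^2.$$
Integrate, and use (3) with $\lambda=L\sqrt{\kappa(b-a)}$. ∎

## 3. The field

Fix $0<s<\frac{1-\alpha}2$ and an even integer $m$ with $m^{1-\alpha-2s}\ge14^4$. Put
$$\ell_n=m^{-n},\qquad \tau=m^{-(1-\alpha)},\qquad\text{so that}\quad \tau^n=\ell_n^{1-\alpha},\quad 7\tau^{1/4}\le\tfrac12.$$
An *$n$-cell* is a cell of the $\ell_n$-grid, and $\Pi_n$ is the orthogonal projection onto $\ell_n$-step functions. In particular, $\Pi_0$ takes the mean.

Call $[0,1]$ the *$0$-block*. Recursively, divide each $n$-block, a closed interval of length $\tau^n$, into seven $(n+1)$-blocks separated by six equal *$n$-gaps*. Each $n$-gap has length at least $\tau^n/7$. Since $7\tau<1$, the gaps cover $[0,1]$ up to a null Cantor set.

Let $M$ be a multiple of $m$, to be fixed in Proposition 7. Take $w$ from Lemma 3, and put
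$$L=\exp\int_0^1\|\nabla w\|_{L^\infty}\,dt,\qquad\delta=(4LM)^{-2}.$$
In the middle of each $n$-gap take an interval $[t_0,t_0+\delta\tau^n]$, called a *pulse*, and on it set
$$V(t,x)=\frac{\ell_n}{\delta\tau^n}\;w\Big(\frac{t-t_0}{\delta\tau^n},\frac x{\ell_n}\Big). \tag{4}$$
At all other times set $V=0$. The rest of an $n$-gap thus consists of two equal *pauses*, each of length at least $\tau^n/20$.

We make one modification, which is needed only for Theorem 2(d). Sort the $n$-cells into four classes by the parities of their row and column. In the $k$-th gap of an $n$-block, for $k=1,2,3$, keep (4) only in the cells of class $k$, and set $V=0$ elsewhere. The last three gaps are unmodified, and we call them *full*.

Since $w$ vanishes near cell boundaries, $V$ is divergence-free. On an $n$-gap we have $|V|\le C\ell_n^\alpha$ and $|\nabla V|\le C\ell_n^{\alpha-1}$. Hence $V\in L^\infty_tC^\alpha_x$.

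The flow in an $n$-gap preserves each $n$-cell and satisfies $\exp\int\|\nabla V\|_{L^\infty}\le L$. Let $U$ be the transport across a full $n$-gap, and let $P$ be the projection onto $(\ell_n/M)$-step functions. Lemma 3 says precisely that
$$PUP=\Pi_n. \tag{5}$$

## 4. Each block averages over its cells

All $n$-blocks have the same propagator, $B_n=T_{0,\tau^n}$. We compare it with $\Pi_n$ in terms of
$$\varepsilon_n=\Big(\frac{\sqrt{\kappa\tau^n}}{\ell_n}\Big)^{1/2}=\big(\kappa\, m^{(1+\alpha)n}\big)^{1/4}.$$
In this section $A$ denotes constants that depend only on $\alpha$, $m$ and the torus. **They do not depend on $M$ or $w$.** The short duration of the pulses makes this possible.

**Lemma 5 (little leaks between cells).** *If $T$ is the propagator over a subinterval of an $n$-block, then*
$$\|T\Pi_n-\Pi_n\|+\|\Pi_nT-\Pi_n\|\le A\varepsilon_n.$$

*Proof.* Set $V$ to zero on all $J$-blocks, where $J>n$. This changes $V$ by at most $C\ell_J^\alpha$. By (2), it suffices to prove the bound for the truncated field, uniformly in $J$.

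The $n$-block now splits into finitely many pieces: the pauses and pulses of the $j$-gaps for $n\le j<J$, and the $J$-blocks. There are at most $18\cdot7^{j-n}$ pieces of generation $j$.

Let $f=\Pi_nf$ with $\|f\|=1$. Transport over any part of a piece leaves $f$ unchanged. Since $L\sqrt\delta\le1$, Lemma 4 shows that the propagator over any part of a piece of generation $j$ moves $f$ by at most
$$A\big(\sqrt{\kappa\tau^j}/\ell_n\big)^{1/2}=A\varepsilon_n\tau^{(j-n)/4}.$$
For contractions, $\|T_r\cdots T_1f-f\|\le\sum_i\|T_if-f\|$. Therefore
$$\|Tf-f\|\le18A\varepsilon_n\sum_{i\ge0}(7\tau^{1/4})^i\le36A\varepsilon_n.$$
The same argument applies to $T^*$, and $\|\Pi_nT-\Pi_n\|=\|T^*\Pi_n-\Pi_n\|$. ∎

Consequently, for two such propagators $T,T'$ and any bounded operator $X$,
$$\|TXT'-\Pi_n\|\le\|X-\Pi_n\|+A\varepsilon_n. \tag{6}$$

**Lemma 6 (one gap).** *The propagator $K$ of a full $n$-gap satisfies*
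$$\|\Pi_{n+1}K\Pi_{n+1}-\Pi_n\|\le A\varepsilon_n,\qquad \|K-\Pi_n\|\le A\Big(\varepsilon_n+\frac1{M\varepsilon_n^2}\Big).$$

*Proof.* Write $K=HSH$, where $H$ is the heat operator of a pause and $S$ is the propagator of the pulse. Since $LM\sqrt\delta\le1$, Lemma 4 gives $\|SP-UP\|\le A\varepsilon_n$. By (5),
$$\|PSP-\Pi_n\|\le A\varepsilon_n. \tag{7}$$

Lemma 4 with $u=0$ gives $\|\Pi_{n+1}H-\Pi_{n+1}\|=\|H\Pi_{n+1}-\Pi_{n+1}\|\le A\varepsilon_n$. So $\Pi_{n+1}K\Pi_{n+1}$ is within $A\varepsilon_n$ of $\Pi_{n+1}S\Pi_{n+1}$. This operator equals $\Pi_{n+1}(PSP)\Pi_{n+1}$ because $m$ divides $M$. The first bound now follows from (7).

For the second bound, the Poincaré inequality on the cells of the $(\ell_n/M)$-grid gives
$$\|H(1-P)\|=\|(1-P)H\|\le A\frac{\ell_n}M\|\nabla H\|\le\frac{A\ell_n}{M\sqrt{\kappa\tau^n}}=\frac A{M\varepsilon_n^2}.$$
So $K$ is within $A/(M\varepsilon_n^2)$ of $H(PSP)H$. Apply (6) and (7). ∎

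**Proposition 7.** *For a suitable $M$ there is a constant $C$ such that, for all $n\ge0$ and $\kappa\in(0,1)$,*
$$e_n:=\sup_{0\le a\le\tau^{n+1}}\|T_{a,\tau^n}-\Pi_n\|\le C\varepsilon_n.$$
*In particular, $\|B_n-\Pi_n\|\le C\varepsilon_n$.*

*Proof.* We show that there is an integer $A_*\ge1$, independent of $M$, such that
$$e_n\le A_*\Big(\varepsilon_n+\frac1{M\varepsilon_n^2}\Big), \tag{8}$$
$$e_n\le8e_{n+1}^2+A_*\varepsilon_n\qquad\text{if }\varepsilon_n\le1. \tag{9}$$

The interval $[a,\tau^n]$ contains a full $n$-gap, so (8) follows from (6) and Lemma 6.

For (9), put $Y=B_{n+1}KB_{n+1}$ and $\Pi=\Pi_n$. Lemma 6 gives
$$\|Y-\Pi\|\le2e_{n+1}+A\varepsilon_n.$$
The interval $[a,\tau^n]$ ends with four $(n+1)$-blocks separated by three full gaps. Their combined propagator is $YKY$, and
$$YKY-\Pi=(Y-\Pi)K(Y-\Pi)+(\Pi KY-\Pi)+(YK\Pi-\Pi)-(\Pi K\Pi-\Pi).$$
By Lemma 5, each of the last three terms has norm at most $A\varepsilon_n$. With (6), this gives $e_n\le(2e_{n+1}+A\varepsilon_n)^2+A\varepsilon_n$, and (9) follows.

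Now fix $M=(32mA_*)^3$. We prove $e_n\le2A_*\varepsilon_n$ by downward induction on $n$. If $\varepsilon_n\ge M^{-1/3}$, which holds for all large $n$, the bound follows from (8). Otherwise (9), the induction hypothesis and $\varepsilon_{n+1}^2\le m\varepsilon_n^2$ give
$$e_n\le32mA_*^2\varepsilon_n^2+A_*\varepsilon_n\le2A_*\varepsilon_n.\qquad∎$$

## 5. Proof of Theorem 1

Let $\theta_0$ be any measure with $\|\theta_0\|_{TV}=1$, and put $z_n=\ell_n\|\theta(\tau^n)\|$. We have two bounds:
$$z_n\le C\varepsilon_n^{-2},\qquad z_n\le C+C\varepsilon_nz_{n+1}.$$
The first holds because $[0,\tau^n]$ contains a pause of length at least $\tau^n/20$, whose heat kernel has $L^2$ norm at most $C(\kappa\tau^n)^{-1/2}$. The second follows from Proposition 7 and
$$\|\theta(\tau^n)\|\le\|\Pi_n\theta(\tau^{n+1})\|+e_n\|\theta(\tau^{n+1})\|,\qquad\|\Pi_ng\|\le C\ell_n^{-1}\|g\|_{L^1}.$$

By the first bound, $Z=\sup_nz_n$ is finite. For each $n$, use the second bound if $C\varepsilon_n\le\frac12$, and the first otherwise. This gives $Z\le\max(C+Z/2,\,4C^3)$. So $Z$ is bounded independently of $\kappa$, and
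$$\|\theta(\tau^n)\|\le C\min\big(\ell_n^{-1},(\kappa\tau^n)^{-1/2}\big). \tag{10}$$

If $\theta_0$ has mean zero, then $\Pi_0\theta(\tau)=0$. Hence
$$\|\theta(1)\|\le e_0\|\theta(\tau)\|\le C\varepsilon_0=C\kappa^{1/4}.\qquad∎$$

## 6. Proof of Theorem 2

### (a) Accelerating enhancement

Proposition 7 gives $\|B_0-\Pi_0\|\le C\kappa^{1/4}$. The energy identity and the Poincaré inequality give $\|B_0-\Pi_0\|\le e^{-c\kappa}$. Use the first bound for small $\kappa$ and the second for the remaining $\kappa$. This yields $c'>0$ with $\|B_0-\Pi_0\|\le\kappa^{c'}$ for all $\kappa\in(0,1)$. Therefore
$$\|\theta(t)\|\le\kappa^{c'\lfloor t\rfloor}\|\theta_0\|\le\kappa^{c'(t-1)}\|\theta_0\|.\qquad∎$$

### (b) Richardson dispersion

For $t>0$, the density of $X_t$ is the solution $\theta(t)$ whose initial datum is a point mass. Choose $n$ with $\tau^n\le t\le\tau^{n-1}$. By (10),
$$\|\theta(t)\|^{-2}\ge\|\theta(\tau^n)\|^{-2}\ge c\big(\kappa t+t^{2/(1-\alpha)}\big).$$
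By Cauchy–Schwarz, a ball of radius $r$ has probability at most $\sqrt\pi\,r\|\theta(t)\|$. Choose $r$ to make this bound $\frac12$. Then $\operatorname{Var}(X_t)\ge r^2/2=\|\theta(t)\|^{-2}/(8\pi)$. ∎

### (c) Anomalous regularization

Let $\|\theta_0\|=1$, and let $I$ be an $n$-gap, with transport operators $U_t$. An $(n+1)$-block immediately precedes $I$. So by Proposition 7, the solution enters $I$ as $f+r$, where $f$ is an $\ell_{n+1}$-step function, $\|f\|\le1$ and $\|r\|\le C\varepsilon_n$.

Apply Lemma 4 to $f$ and the energy identity to $r$. With $d=\sqrt{\kappa\tau^n}$, we get
$$\sup_{t\in\bar I}\|\theta(t)-U_tf\|^2+\kappa\int_I\|\nabla\theta\|^2\le C\varepsilon_n^2=C\,d/\ell_n. \tag{11}$$

Let $E_\lambda$ be the projection onto frequencies $|\xi|\ge1/\lambda$, so that $\|E_\lambda g\|\le\lambda\|\nabla g\|$. We claim that
$$\int_I\|E_\lambda\theta\|^2\,dt\le C\tau^n\min(1,\lambda/\ell_n). \tag{12}$$
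The bound by $\tau^n$ is trivial. For $\lambda\le d$, the gradient term in (11) bounds the integral by
$$\frac{C\lambda^2d}{\kappa\ell_n}=\frac{C\tau^n\lambda^2}{d\,\ell_n}\le\frac{C\tau^n\lambda}{\ell_n}.$$
For $\lambda\ge d$, combine the first term in (11) with the following consequence of (3):
$$\|E_\lambda U_tf\|\le\|f-f_\lambda\|+\lambda L\|\nabla f_\lambda\|\le C(\lambda/\ell_n)^{1/2}.$$
This proves (12).

Since $\|g\|_{H^s}^2=2s\int_0^\infty\|E_\lambda g\|^2\lambda^{-2s-1}d\lambda$ and $0<2s<1$, (12) gives $\int_I\|\theta\|_{H^s}^2\le C\tau^n\ell_n^{-2s}$. There are $6\cdot7^n$ gaps of generation $n$, and the gaps have full measure. By the choice of $m$,
$$\int_0^1\|\theta\|_{H^s}^2\,dt\le C\sum_{n\ge0}\big(7\,m^{-(1-\alpha-2s)}\big)^n\le C.\qquad∎$$

### (d) Intermittency

We may assume that $p<\infty$ and $\|\theta_0\|=1$. We prove a more precise statement.

**Claim.** *Let $t\in(0,1]$. If $\theta^\kappa(t)$ is bounded in $H^{\beta,p}$ and converges weakly in $L^2$ to $g$ along a sequence $\kappa\to0$, then $g=0$.*

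To deduce (d), choose $n$ with $\Pi_n\theta_0\ne0$ and put $t_*=\tau^n$. For $t\le t_*$, Lemma 5 gives $\Pi_n\theta^\kappa(t)\to\Pi_n\theta_0$. So no weak limit point is zero, and the Claim forces the norm to diverge. Fatou's lemma gives the divergence in $L^2_t$. Under the left-half condition we can take $n=1$, because $m$ is even.

*Proof of the Claim.* The standard embedding $H^{\beta,p}\subset B^\beta_{p,\infty}$ [BL, Chapter 6] and weak lower semicontinuity give
$$\|g(\cdot+h)-g\|_{L^p}^p\le C|h|^{\beta p}=o(|h|).$$
This has the following consequence.

> (∗) If $g$ takes finitely many values on a connected open set $\Omega$, then $g$ is constant on $\Omega$.

Indeed, inside $\Omega$ the increments of the indicator of a level set are bounded by $C|g(x+h)-g(x)|^p$. Its difference quotients therefore tend to zero in $L^1_{\rm loc}(\Omega)$, so it is constant.

Since $g$ has mean zero, it suffices to show that $g$ is constant.

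*Case 1: $t$ lies in the closure of an $n$-gap.* By (11), $g$ is the image under $U_t$ of an $\ell_{n+1}$-step function. So $g$ takes finitely many values, and (∗) applies on the whole torus.

*Case 2: $t$ lies in the closure of no gap.* Then $t$ lies in a block of every generation and is not the left endpoint of any block. So for infinitely many $n\ge1$, the $(n+1)$-block containing $t$ immediately follows an $n$-gap. Fix such an $n$, and suppose that this gap is the $k$-th in its $n$-block.

Let $U^{(i)}$ be the transport across the $i$-th gap, and let $a$ be the start of the $n$-block. By Proposition 7 and Lemma 4, the solution at the end of the $k$-th gap is $\varphi+o(1)$ in $L^2$, where
$$\varphi=U^{(k)}\Pi_{n+1}\cdots U^{(1)}\Pi_{n+1}\theta^\kappa(a).$$
The function $\varphi$ is bounded uniformly in $\kappa$.

Outside the $n$-cells of class $\min(k,4)$, the function $\varphi$ is constant on each $(n+1)$-cell. For $k\le3$ this holds because $U^{(k)}$ stirs only class $k$. For $k\ge4$, identity (5) shows that each $n$-cell of the first three classes has already been averaged completely, so further stirring has no effect there.

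Let $q$ be one of these $(n+1)$-cells, and let $v$ be the value of $\varphi$ on $q$. Let $T$ be the propagator from the end of the $k$-th gap to time $t$. By positivity,
$$|T\varphi-v|\le2\|\varphi\|_{L^\infty}\,T\mathbf 1_{q^c}.$$
By Lemma 5 at level $n+1$, the right side tends to zero in $L^2(q)$. Hence $g$ is constant on $q$.

The complement $\Omega_n$ of the closed $n$-cells of one parity class is a connected open set. By (∗), $g$ is constant on $\Omega_n$. Each $\Omega_n$ fills three quarters of the torus, so the constant $v_0$ is the same for all the $n$ under consideration.

Thus, for infinitely many $n$, the set $\{g\ne v_0\}$ fills at most a quarter of every $(n-1)$-cell. By the Lebesgue density theorem it is null. ∎
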